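\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\hdim}{dim_H}
\DeclareMathOperator{\pdim}{dim_P}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of the Keleti--Shmerkin bounds]{A short proof of the Keleti--Shmerkin bounds for pinned distance sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Keleti and Shmerkin bounded the Hausdorff dimension of the pinned distance sets of a planar Borel set $A$ from below, in terms of $s=\hdim A$ and $\pdim A$, for all pins outside a set of dimension at most $\max(1,2-s)$. Their bound is never smaller than $\min(\frac23 s,1)$. We give a short proof of this theorem, for the whole range of parameters, using only textbook facts. Three first moment estimates compare the masses of balls and annuli at a typical point, at any two scales. Applying the comparison twice, at a scale where the conclusion is furthest from holding, finishes the proof. No regularization, entropy or multi-scale decomposition is needed. One more page recovers their bound for the packing dimension of pinned distance sets.
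\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Introduction}

For $A\subset\R^2$ and $y\in\R^2$, let $\Delta_y(A)=\{|x-y|:x\in A\}$ be the set of distances \emph{pinned} at $y$, and let $\Delta(A)=\bigcup_{y\in A}\Delta_y(A)$. The question of how large these sets must be, given the Hausdorff dimension of $A$, goes back to K.~Falconer \cite{Falconer85}. His name is attached to the conjecture that $\Delta(A)$ has positive length whenever $A$ is Borel and $\hdim A>1$.

For many years the main results in the plane were those of T.~Wolff \cite{Wolff99} and J.~Bourgain \cite{Bourgain03} for $\Delta(A)$, and of Y.~Peres and W.~Schlag \cite{PeresSchlag00} for $\Delta_y(A)$. T.~Orponen \cite{Orponen17} and P.~Shmerkin \cite{Shmerkin19} then applied multi-scale entropy methods to sets with some regularity. T.~Keleti and Shmerkin \cite{KS} extended these methods to arbitrary Borel sets. Their main theorem is the subject of this note.

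Much has been proved since. L.~Guth, A.~Iosevich, Y.~Ou and H.~Wang \cite{GIOW} found pinned distance sets of positive length when $\hdim A>5/4$. S.~Gan, B.~Liu and S.~Wu \cite{GLW} did so under conditions that also involve the packing dimension $\pdim A$. Larger dimension bounds for $\hdim A>1$ appear in \cite{Shmerkin21,Liu20,Stull22,FS23,IY}, and bounds for the best pins in a set of dimension at most $1$ in \cite{FS24,CCLLMS}. These papers use restriction theory, or elaborate decompositions into scales, often in the language of Kolmogorov complexity. A proof of Falconer's conjecture has recently been announced in \cite{OpenAI}; see also \cite{BIY}. That statement is about unpinned distances of sets of dimension greater than $1$, and it does not contain the theorems below.

\subsection{Main results}

All three theorems are due to Keleti and Shmerkin, and we number them as in \cite{KS}. Our contribution is the proof.

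\begin{theorem}\label{thm:simple}
Let $A\subset\R^2$ be a Borel set and $s=\hdim A$. Then $\hdim\Delta_y(A)\ge\min(\frac23s,1)$ for every $y\in\R^2$ outside a set of Hausdorff dimension at most $\max(1,2-s)$.
\end{theorem}

This is trivial for $s=0$, and otherwise it is the case $u=2$ of the main theorem.

\begin{theorem}\label{thm:main}
For $0<s\le u\le2$ put
\[
\chi(s,u)=\frac{s(2+u-2s)}{2+2u-3s}\quad\text{if }u>2s-1,\qquad \chi(s,u)=1\quad\text{if }u\le 2s-1.
\]
Every Borel set $A\subset\R^2$ with $\hdim A\ge s$ and $\pdim A\le u$ satisfies
\[
\hdim\{y\in\R^2:\hdim\Delta_y(A)<\chi(s,u)\}\le\max(1,2-s).
\]
\end{theorem}

If $s>1$, the exceptional set has smaller dimension than $A$, so there are good pins in $A$ itself. The same applies to the next result.

\begin{theorem}\label{thm:packing}
Put $\psi(s)=\frac14\bigl(1+s+\sqrt{3s(2-s)}\bigr)$. Every Borel set $A\subset\R^2$ with $s=\hdim A\in(1,3/2)$ satisfies
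\[
\hdim\{y\in\R^2:\pdim\Delta_y(A)<\psi(s)\}\le1.
\]
\end{theorem}

Keleti and Shmerkin also combined their method with Wolff's to gain a little over Theorem \ref{thm:simple} for the unpinned set $\Delta(A)$ \cite[Theorem 1.4]{KS}. That estimate has been superseded, and we do not reprove it.

\subsection{Strategy of proof}

The proof in \cite{KS} splits a Frostman measure into pieces with a regular tree structure. It bounds the entropy of the distances from each piece by a sum over a partition of the scales, in a form that survives passing to subsets. It then constructs a good partition by solving an optimization problem for Lipschitz functions, which has to be perturbed and discretized. We avoid these steps by making three changes.

First, we work at a single point. Given a measure $\mu$ on $A$, a typical point $x$ and a pin $y$, let $2^{-h(n)}$ be the mass of the ball of radius $2^{-n}$ about $x$. Let $2^{-g(n)}$ be the mass of the $2^{-n}$-neighborhood of the circle through $x$ with center $y$. We need a lower bound for $\liminf g(n)/n$. As $h$ is allowed to depend on $x$, there is nothing to regularize.

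Second, we do not replace circles by lines. Doing so is what restricts the steps in \cite{KS} to pairs of scales $2^{-m},2^{-n}$ with $n\le2m$. We keep the quadratic term and obtain, for \emph{all} $m\le n$,
\begin{equation}\label{eq:intro}
g(n)-g(m)\ge\min_{m\le k\le n}\bigl(h(k)+\min(k,n-k)\bigr)-h(m)-o(n).
\end{equation}
One long step of this kind does the work of a chain of short ones. The only information needed about the pins is that, seen from $x$, their directions have an absolutely continuous distribution.

Third, we never iterate \eqref{eq:intro}. We aim for a bound $g(n)\ge(1-2\rho)n+\rho h(n)-o(n)$ with a suitable constant $\rho$, and look at scales $n$ where it fails by the largest possible multiple of $n$. Two choices of $m$ in \eqref{eq:intro} then give a contradiction.

\subsection{Relation to earlier arguments}

Several ideas are borrowed. The form of the bound just mentioned, and the value of $\rho$, come from \cite[Proposition 5.2]{KS}. Our two choices of $m$ are suggested by the hard points and simple points of \cite[Definition 5.3 and Lemma 5.9]{KS}, and \S\ref{subsec:upper} is guided by \cite[Proposition 5.5]{KS}.

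Following the information in a single point across scales is the approach of N.~Lutz and D.~Stull \cite{LutzStull}. It was applied to distances by Stull \cite{Stull22} and by J.~Fiedler and Stull \cite{FS23,FS24}. Our $h$ and $g$ stand in for their Kolmogorov complexities, and \eqref{eq:intro} is an elementary relative of their interval estimates. It is closest in form to the transfer estimate of Iosevich and A.~Yavicoli \cite{IY}, which also uses the complexity of the pin. Step 2 in the proof of Proposition \ref{prop:two-scale} is a pointwise version of the fact that conditioning lowers entropy, which underlies \cite{HochmanShmerkin12,Orponen17,Shmerkin19,KS}.

Finally, the use of radial projections to select pins comes from \cite{Shmerkin19,KS}. The proof in \cite{KS} quotes an $L^p$ estimate of Orponen \cite{Orponen19}. We need only the qualitative part of his theorem, and we include a proof.

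\subsection{Structure of the paper}

Section \ref{sec:notation} fixes notation and Section \ref{sec:prelim} collects the tools. We prove \eqref{eq:intro} in Section \ref{sec:mass} and draw its numerical consequences in Section \ref{sec:combinatorial}. The theorems are deduced in Section \ref{sec:proofs}. Section \ref{sec:sharp} contains an example showing the limits of the method. A reader interested only in Theorem \ref{thm:main} can skip \S\ref{subsec:upper}, \S\ref{subsec:proof-packing} and Section \ref{sec:sharp}.

\section{Notation}\label{sec:notation}

We write $\log$ for $\log_2$, and $X\lesssim Y$ or $X=O(Y)$ for $X\le CY$; subscripts show what $C$ may depend on. The letters $j,k,m,n,p,N$ denote non-negative integers. An error term $o(n)$ is always uniform in the other indices, which are $O(n)$. In particular, a term $o(m)$ with $m\le n$ is also $o(n)$.

Let $\cP(\R^d)$ be the set of compactly supported Borel probability measures on $\R^d$. The image of $\mu$ under a map $f$ is $f\mu$. The $t$-energy of $\mu$ is $\cE_t(\mu)=\iint|x-z|^{-t}\,d\mu(x)\,d\mu(z)$. Arc length on $S^1$ is $d\theta$. We put $\Delta_y(x)=|x-y|$ and $P_x(y)=(y-x)/|y-x|$.

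Given a pin $y$, which we leave out of the notation, define the balls and annuli
\[
B_n(x)=\{z:|z-x|\le2^{-n}\},\qquad S_n(x)=\{z:|\Delta_y(z)-\Delta_y(x)|\le2^{-n}\}.
\]
For $\mu\in\cP(\R^2)$ and $x\in\supp\mu$, set
\[
h_x(n)=-\log\mu(B_n(x)),\qquad g_{x,y}(n)=-\log\mu(S_n(x)).
\]
These numbers are finite, non-negative, non-decreasing in $n$, and Borel in $(x,y)$.

\section{Preliminary results}\label{sec:prelim}

\subsection{Measures and dimension}

We use three standard facts.

\begin{enumerate}
\item[(F1)] (Frostman's lemma; see \cite[Chapter 2]{Mattila15}.) If $A\subset\R^2$ is Borel and $0<t<\hdim A$, there is $\mu\in\cP(\R^2)$ with $\supp\mu\subset A$ and $\mu(B(x,r))\lesssim_\mu r^t$ for all $x$ and $r$. We call such a measure \emph{$t$-Frostman}. It has finite $t'$-energy for $0<t'<t$.
\item[(F2)] (See \cite[Proposition 2.3]{Falconer97}.) If $\omega\in\cP(\R^d)$, then for $\omega$-almost every $x$,
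\[
\liminf_{n\to\infty}\frac{-\log\omega(B_n(x))}{n}\le\hdim\supp\omega,
\]
and the same holds with $\limsup$ and $\pdim$ in place of $\liminf$ and $\hdim$.
\item[(F3)] (See \cite[Theorem 3.10]{Mattila15}.) If $\mu\in\cP(\R^2)$ and $0<t<2$, then $\cE_t(\mu)=c_t\int|\wh\mu(\xi)|^2|\xi|^{t-2}\,d\xi$.
\end{enumerate}

The following form of the Borel--Cantelli lemma turns bounds on averages into bounds at a point, for all pairs of scales at once.

\begin{lemma}\label{lem:BC}
Let $F_{m,n}\ge0$, $0\le m<n$, be measurable functions on a measure space, with uniformly bounded integrals. Then $\sup_{m<n}n^{-3}F_{m,n}<\infty$ almost everywhere. In particular, $\log F_{m,n}\le o(n)$ at almost every point.
\end{lemma}

\begin{proof}
The function $\sum_{n\ge1}\sum_{m<n}n^{-3}F_{m,n}$ is integrable.
\end{proof}

\subsection{Radial projections}

The next proposition is due to Orponen \cite{Orponen19}, following work with P.~Mattila \cite{MattilaOrponen16}. Like theirs, our argument passes to orthogonal projections.

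\begin{prop}\label{prop:radial}
Let $0<\sigma<1$, and let $\mu,\nu\in\cP(\R^2)$ satisfy $\cE_{1-\sigma}(\mu)<\infty$ and $\cE_{1+\sigma}(\nu)<\infty$. Then $P_x\nu\ll d\theta$ for $\mu$-almost every $x$.
\end{prop}

\begin{proof}
Note that $\nu$ has no atoms, so $P_x\nu$ is defined for every $x$. For a function or measure $f$ on $\R$ write $\|f\|_{(t)}^2=\int|\wh f(r)|^2|r|^t\,dr$. For $f\in L^2(\R)$, Plancherel's theorem shows that $\|f\|_{(\sigma)}^2$ is a constant multiple of
\[
\iint\frac{|f(a)-f(b)|^2}{|a-b|^{1+\sigma}}\,da\,db,
\]
so it does not increase when $f$ is replaced by $|f|$. If $f\in C_c^\infty(\R)$, then $|f|$ is Lipschitz with compact support, and hence has an integrable Fourier transform. Fourier inversion and Cauchy--Schwarz therefore give
\begin{equation}\label{eq:duality}
\int|f|\,d\omega\le\|f\|_{(\sigma)}\|\omega\|_{(-\sigma)}\qquad(\omega\in\cP(\R)).
\end{equation}

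For $\phi\in C_c^\infty(\R^2)$ let $X\phi(x,\theta)=\int_\R\phi(x+r\theta)\,dr$. Denote by $\phi_\theta,\mu_\theta$ the images of $\phi,\mu$ under $z\mapsto z\cdot\theta^\perp$. Then $X\phi(x,\theta)=\phi_\theta(x\cdot\theta^\perp)$. Also $\wh{\phi_\theta}(r)=\wh\phi(r\theta^\perp)$, and likewise for $\mu$. By \eqref{eq:duality}, Cauchy--Schwarz in $\theta$, polar coordinates and (F3),
\begin{align*}
\iint|X\phi|\,d\mu\,d\theta&\le\int\|\phi_\theta\|_{(\sigma)}\|\mu_\theta\|_{(-\sigma)}\,d\theta\\
&\lesssim_\sigma\cE_{1-\sigma}(\mu)^{1/2}\Bigl(\int|\wh\phi(\xi)|^2|\xi|^{\sigma-1}\,d\xi\Bigr)^{1/2}.
\end{align*}

Let $\nu_j\ge0$ be smooth mollifications of $\nu$ at scales tending to $0$, all supported in one ball. By (F3) and dominated convergence, $\wh{\nu_j}\to\wh\nu$ in $L^2(|\xi|^{\sigma-1}d\xi)$. So $(X\nu_j)$ is a Cauchy sequence in $L^1(\mu\times d\theta)$. Pass to a subsequence with summable increments; then $F=\sup_jX\nu_j$ is integrable.

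For $\mu$-almost every $x$ we thus have $F(x,\cdot)\in L^1(S^1)$. Fix such an $x$, and choose $R$ so that every $\nu_j$ is supported in $B(x,R)$. If $U\subset S^1$ is open, then so is $P_x^{-1}(U)$, and weak convergence gives
\[
P_x\nu(U)\le\liminf_{j\to\infty}\int_U\int_0^R\nu_j(x+r\theta)\,r\,dr\,d\theta\le R\int_UF(x,\theta)\,d\theta.
\]
A null set lies in open sets of arbitrarily small length, so $P_x\nu\ll d\theta$.
\end{proof}

\section{Mass estimates for pinned distance measures}\label{sec:mass}

All the geometry that we need is contained in two inequalities.

\begin{definition}
Let $h,g$ be non-decreasing sequences of non-negative numbers. For $m\le n$ put
\[
M(m,n)=\min_{m\le k\le n}\bigl(h(k)+\min(k,n-k)\bigr).
\]
The pair $(h,g)$ is \emph{admissible} if, uniformly in $0\le m\le n$,
\begin{align}
h(n)-h(m)&\le2(n-m)+o(n),\label{eq:lip}\\
g(n)-g(m)&\ge M(m,n)-h(m)-o(n).\label{eq:key}
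\end{align}
\end{definition}

\begin{prop}\label{prop:two-scale}
Let $\mu,\nu\in\cP(\R^2)$. Suppose that $\nu$ has no atoms and that $P_x\nu\ll d\theta$ for $\mu$-almost every $x$. Then $(h_x,g_{x,y})$ is admissible for $(\mu\times\nu)$-almost every $(x,y)$.
\end{prop}

\begin{proof}
Both inequalities are trivial for $m=n$, so let $m<n$. We write $h=h_x$ and $g=g_{x,y}$. For a square $Q$, let $Q'$ be its closed $2^{-m}$-neighborhood. Squares of measure zero are ignored.

\smallskip
\emph{Step 1: balls.} Partition the plane into a grid of squares of diameter $2^{-n}$. If $x\in Q$, then $Q\subset B_n(x)$ and $B_m(x)\subset Q'$. Hence
\[
\int\frac{\mu(B_m(x))}{\mu(B_n(x))}\,d\mu(x)\le\sum_Q\mu(Q')\lesssim4^{n-m}.
\]
Dividing by $4^{n-m}$ and applying Lemma \ref{lem:BC}, we get \eqref{eq:lip} for $\mu$-almost every $x$.

\smallskip
\emph{Step 2: localizing the annulus.} We claim that, uniformly in $y$,
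\begin{equation}\label{eq:conditioning}
\int\frac{\mu(B_m(x))}{\mu(S_m(x))}\cdot\frac{\mu(S_n(x))}{\mu(S_n(x)\cap B_m(x))}\,d\mu(x)\lesssim1.
\end{equation}
This time use a grid of squares of diameter $2^{-m-1}$, and let $Q^*$ be the annulus $\bigcup_{x\in Q}S_n(x)$. If $x\in Q$, then $Q\subset B_m(x)\subset Q'$ and $Q\subset Q^*\subset S_m(x)$. Also, $z\in S_n(x)$ if and only if $x\in S_n(z)$. So the part of the integral over $Q$ is at most
\[
\frac{\mu(Q')}{\mu(Q^*)}\int_Q\frac{\mu(S_n(x))}{\mu(S_n(x)\cap Q)}\,d\mu(x)
=\frac{\mu(Q')}{\mu(Q^*)}\int_{Q^*}\int_{S_n(z)\cap Q}\frac{d\mu(x)}{\mu(S_n(x)\cap Q)}\,d\mu(z).
\]
The circle through $z$ with center $y$ cuts $S_n(z)$ into two annuli. Each of them is contained in $S_n(x)$ for every one of its points $x$, so each contributes at most $1$ to the inner integral. The last display is therefore at most $2\mu(Q')$. The sets $Q'$ have bounded overlap, and \eqref{eq:conditioning} follows.

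By Lemma \ref{lem:BC}, for $(\mu\times\nu)$-almost every $(x,y)$,
\begin{equation}\label{eq:localized}
g(n)-g(m)\ge-\log\mu(S_n(x)\cap B_m(x))-h(m)-o(n).
\end{equation}

\smallskip
\emph{Step 3: averaging over directions.} Write $y=x+r\theta$ with $r>0$ and $\theta=P_x(y)$. For $z=x+v$ we have
\[
r-v\cdot\theta\le|z-y|\le\frac{|z-y|^2+r^2}{2r}=r-v\cdot\theta+\frac{|v|^2}{2r}.
\]
So for any integer $L\ge1/(2r)$, the annulus $S_n(x)$ lies in
\[
W_n^L(x,\theta)=\{x+v:|v\cdot\theta|\le2^{-n}+L|v|^2\}.
\]

Now fix $x$ and a positive integer $L$, and let $\theta$ vary. A point $x+v$ of $B_k(x)\setminus B_{k+1}(x)$ can belong to $W_n^L(x,\theta)$ only if
\[
|v\cdot\theta|/|v|\le2^{k+1-n}+L2^{-k}.
\]
The set of such $\theta$ has length $O_L(2^{-\min(k,n-k)})$. We use this for $m\le k<n$, and the trivial bound $2\pi$ for points of $B_n(x)$. By Fubini,
\[
\int_{S^1}\mu\bigl(W_n^L(x,\theta)\cap B_m(x)\bigr)\,d\theta\lesssim_L\sum_{k=m}^n2^{-h(k)-\min(k,n-k)}\le(n+1)2^{-M(m,n)}.
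\]
Divide by the right-hand side and apply Lemma \ref{lem:BC} with the measure $\mu\times d\theta$, once for each $L$. We obtain a Borel null set $Z\subset\R^2\times S^1$ such that, for $(x,\theta)\notin Z$ and every $L$,
\[
-\log\mu\bigl(W_n^L(x,\theta)\cap B_m(x)\bigr)\ge M(m,n)-o(n).
\]
Since $P_x\nu\ll d\theta$ for $\mu$-almost every $x$, we have $(x,P_x(y))\notin Z$ for $(\mu\times\nu)$-almost every $(x,y)$. For these pairs the last inequality holds with $S_n(x)$ in place of $W_n^L(x,\theta)$. Inserting it in \eqref{eq:localized} gives \eqref{eq:key}.
\end{proof}

\section{Extremal scales: combinatorial estimates}\label{sec:combinatorial}

In this section $(h,g)$ is any admissible pair. Note that $h(n)\le2n+o(n)$ by \eqref{eq:lip}. Note also that if $m$ minimizes $h(k)-k$ over $n/2\le k\le n$, then $M(m,n)=h(m)+n-m$. For this $m$, \eqref{eq:key} reads
\begin{equation}\label{eq:free}
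g(n)-g(m)\ge n-m-o(n).
\end{equation}

\subsection{A lower bound at all scales}

For $0\le\rho<1/2$ we consider the inequality
\begin{equation}\label{eq:linear}
g(n)\ge(1-2\rho)n+\rho h(n)-o(n).
\end{equation}

\begin{lemma}\label{lem:extremal}
Suppose that \eqref{eq:linear} is false. Then there is an infinite set of $n$ with $g(n)<(1-2\rho)n+\rho h(n)$, and there are integers $p=p(n)\le n$, such that along this set:
\begin{enumerate}[\upshape(i)]
\item $p+h(p)\ge h(n)$;
\item $g(n)-g(j)\ge h(n)-h(j)-o(n)$ for $p\le j\le n$;
\item $\limsup p/n<(1-2\rho)/(2-3\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e(n)=(1-2\rho)n+\rho h(n)-g(n)$ and $\lambda=\limsup e(n)/n$, so that $0<\lambda\le1$. Restrict $n$ to an infinite set along which $e(n)>0$ and $e(n)/n\to\lambda$. As $e(m)\le\lambda m+o(n)$ for all $m\le n$, we have
\begin{equation}\label{eq:extremal}
\lambda(n-m)\le e(n)-e(m)+o(n)\qquad(0\le m\le n).
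\end{equation}

First let $m$ minimize $h(k)-k$ over $n/2\le k\le n$. By \eqref{eq:lip} and \eqref{eq:free},
\[
e(n)-e(m)\le(1-2\rho)(n-m)+2\rho(n-m)-(n-m)+o(n)=o(n).
\]
So \eqref{eq:extremal} forces $n-m=o(n)$. By the choice of $m$ and \eqref{eq:lip},
\begin{equation}\label{eq:hard}
h(k)+n-k\ge h(m)+n-m\ge h(n)-o(n)\qquad(n/2\le k\le n).
\end{equation}

Next let $p$ be the least non-negative integer satisfying (i). By minimality and \eqref{eq:lip},
\begin{equation}\label{eq:p}
h(n)-h(p)=p+o(n).
\end{equation}
For $k\ge p$ we have $h(k)+k\ge h(n)$. Together with \eqref{eq:hard}, this shows that $M(j,n)\ge h(n)-o(n)$ for $p\le j\le n$. Thus (ii) follows from \eqref{eq:key}.

Finally, take $m=p$ in \eqref{eq:extremal} and $j=p$ in (ii). Using \eqref{eq:p}, we get
\[
\lambda(n-p)\le(1-2\rho)(n-p)+\rho p-p+o(n)=(1-2\rho)n-(2-3\rho)p+o(n).
\]
By \eqref{eq:p} and \eqref{eq:lip} we have $p\le2(n-p)+o(n)$, so the left-hand side is at least $\lambda n/3-o(n)$. This proves (iii).
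\end{proof}

\begin{prop}\label{prop:lower}
Let $0<s\le u\le2$, and suppose that $sn-o(n)\le h(n)\le un+o(n)$. Then \eqref{eq:linear} holds for some $\rho\in[0,1/2)$ with $1-2\rho+\rho s=\chi(s,u)$. In particular, $\liminf g(n)/n\ge\chi(s,u)$.
\end{prop}

\begin{proof}
If $u\le2s-1$, take $\rho=0$. Otherwise let $D=2+2u-3s>0$ and take $\rho=(1+u-2s)/D$, so that $1-2\rho=s/D$ and $2-3\rho=(1+u)/D$. In both cases
\[
0\le\rho<\frac12,\qquad1-2\rho+\rho s=\chi(s,u),\qquad\frac{1-2\rho}{2-3\rho}\le\frac{s}{1+u}.
\]
If \eqref{eq:linear} were false, Lemma \ref{lem:extremal}(i) would give $(1+u)p\ge sn-o(n)$, contradicting Lemma \ref{lem:extremal}(iii).
\end{proof}

\subsection{A better bound at infinitely many scales}\label{subsec:upper}

This subsection is used only for Theorem \ref{thm:packing}.

\begin{prop}\label{prop:upper}
Let $1<s<3/2$, and suppose that $h(n)\ge sn-o(n)$. Then $\limsup g(n)/n\ge\psi(s)$.
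\end{prop}

\begin{proof}
Put $G(n)=n-g(n)$ and $K(n)=h(n)-g(n)$, and let
\[
\kappa=\liminf_{n\to\infty}\frac{G(n)}n,\qquad\Gamma=\limsup_{n\to\infty}\frac1n\min_{n\le k\le2n}K(k)\le2.
\]
We must show that $\kappa\le1-\psi(s)$. As $\psi(s)\le1$, we may assume that $\kappa>0$. The set of $\rho\in[0,1/2)$ for which \eqref{eq:linear} holds is relatively closed. It is non-empty by Proposition \ref{prop:lower} with $u=2$, and it omits $0$ because $\kappa>0$. Let $\rho>0$ be its least element. We bound $\Gamma$ from both sides.

\smallskip
\emph{Lower bound.} Apply Lemma \ref{lem:extremal} with $\rho'\in(0,\rho)$ in place of $\rho$. By (i), $p\to\infty$. By (iii), $2p\le n$ for large $n$. By (ii), for $p\le j\le2p$,
\[
K(j)\ge K(n)-o(n)\ge\bigl((1-\rho')s-(1-2\rho')\bigr)n-o(n).
\]
The coefficient of $n$ equals $s-1+\rho'(2-s)>0$. Divide by $p$, use (iii), and let $\rho'\to\rho$:
\begin{equation}\label{eq:Gamma-lower}
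\Gamma\ge\frac{2-3\rho}{1-2\rho}\bigl(s-1+\rho(2-s)\bigr)>0.
\end{equation}

\smallskip
\emph{Upper bound.} Let $N\to\infty$ along a sequence for which
\begin{equation}\label{eq:K-large}
K(k)\ge\Gamma N-o(N)\qquad(N\le k\le2N).
\end{equation}
Fix $\e\in(0,1/2)$, put $n=\lceil(1-\e)N\rceil$, and let $m$ minimize $h(k)-k$ over $n\le k\le2n$.

We claim that $m<N$ for large $N$. By the definition of $\Gamma$, some $j\in[n,2n]$ has $K(j)\le(1-\e)\Gamma N+o(N)$. Since $\Gamma>0$, \eqref{eq:K-large} forces $j<N$, which settles the case $m\le j$. If $m>j$, then $M(j,m)=h(m)$, by the choice of $m$ and because $j\ge m/2$. So \eqref{eq:key} gives $K(m)\le K(j)+o(N)$, and \eqref{eq:K-large} forces $m<N$ again.

Thus $0<N-m\le\e N$. By \eqref{eq:lip}, the monotonicity of $g$ and \eqref{eq:K-large},
\[
K(m)\ge K(N)-2\e N-o(N)\ge(\Gamma-2\e)N-o(N).
\]
Rearranging \eqref{eq:linear} at the scale $m$, we get
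\[
(1-\rho)G(m)\le\rho\bigl(m-K(m)\bigr)+o(N)\le\rho(1-\Gamma+2\e)N+o(N).
\]
On the other hand, \eqref{eq:free} gives $G(m)\ge G(2n)-o(N)\ge2\kappa(1-\e)N-o(N)$. Letting $N\to\infty$ and then $\e\to0$, we find
\begin{equation}\label{eq:Gamma-upper}
2\kappa\le\frac{\rho}{1-\rho}(1-\Gamma).
\end{equation}

\smallskip
To combine the two bounds, put $\alpha=1-2\rho\in(0,1)$. Then $\rho/(1-\rho)=(1-\alpha)/(1+\alpha)$, and \eqref{eq:Gamma-lower} becomes
\[
1-\Gamma\le\frac{(1+\alpha)\bigl(3(2-s)\alpha-s\bigr)}{4\alpha}.
\]
So \eqref{eq:Gamma-upper} and the inequality of arithmetic and geometric means yield
\[
8\kappa\le6-2s-\frac s\alpha-3(2-s)\alpha\le6-2s-2\sqrt{3s(2-s)}=8\bigl(1-\psi(s)\bigr).\qedhere
\]
\end{proof}

\section{Proofs of main theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

We first identify the exceptional pins.

\begin{prop}\label{prop:pins}
Let $\mu\in\cP(\R^2)$ be $t$-Frostman, with $0<t<2$. There is a set $E\subset\R^2$ with $\hdim E\le\max(1,2-t)$ such that, for each $y\notin E$, the pair $(h_x,g_{x,y})$ is admissible for $\mu$-almost every $x$.
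\end{prop}

\begin{proof}
Let $E$ be the set of $y$ for which the conclusion fails. Admissibility says that two upper limits of Borel functions of $(x,y)$ are at most $0$. So it is a Borel condition, and $E$ is Borel by Fubini.

Suppose that $\hdim E>\max(1,2-t)$, and choose $\sigma$ with
\[
\max(0,1-t)<\sigma<\hdim E-1.
\]
By (F1), $\cE_{1-\sigma}(\mu)<\infty$, and $E$ supports a measure $\nu\in\cP(\R^2)$ with $\cE_{1+\sigma}(\nu)<\infty$. Propositions \ref{prop:radial} and \ref{prop:two-scale} and Fubini now give $\nu(E)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $t\in(0,s)$. Let $\mu$ be a $t$-Frostman measure with $\supp\mu\subset A$, and let $E_t$ be the set given by Proposition \ref{prop:pins}. By the Frostman condition and (F2),
\[
tn-o(n)\le h_x(n)\le un+o(n)\qquad\text{for $\mu$-almost every }x.
\]
If $y\notin E_t$, Proposition \ref{prop:lower} shows that $\liminf g_{x,y}(n)/n\ge\chi(t,u)$ for $\mu$-almost every $x$. But $2^{-g_{x,y}(n)}$ is the mass that $\Delta_y\mu$ gives to the interval of radius $2^{-n}$ about $\Delta_y(x)$. Moreover, $\Delta_y\mu$ is supported on the compact set $\Delta_y(\supp\mu)\subset\Delta_y(A)$. So (F2) gives
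\[
\hdim\Delta_y(A)\ge\chi(t,u)\qquad(y\notin E_t).
\]
Now take $t_j\uparrow s$. Since $\chi(t_j,u)\to\chi(s,u)$, the set of $y$ with $\hdim\Delta_y(A)<\chi(s,u)$ lies in $\bigcup_{j\ge k}E_{t_j}$ for every $k$. Its Hausdorff dimension is therefore at most $\max(1,2-t_k)$. Let $k\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:packing}}\label{subsec:proof-packing}

For $t\in(1,s)$ take $\mu$ and $E_t$ as above, so that $\hdim E_t\le1$. If $y\notin E_t$, Proposition \ref{prop:upper} gives $\limsup g_{x,y}(n)/n\ge\psi(t)$ for $\mu$-almost every $x$. Hence $\pdim\Delta_y(A)\ge\psi(t)$ by (F2). Taking $t_j\uparrow s$, we get $\pdim\Delta_y(A)\ge\psi(s)$ for all $y$ outside $\bigcup_jE_{t_j}$, a set of Hausdorff dimension at most $1$. \qed

\section{Sharpness of the method}\label{sec:sharp}

Admissibility alone cannot give more than Theorem \ref{thm:simple}. The following example adapts the extremal function of \cite[\S5.3]{KS}. Fix $0<s<3/2$ and integers $0=N_0<N_1<\cdots$ with $N_{i-1}<sN_i/2$ and $N_{i-1}/N_i\to0$. Let $h,g$ be continuous and vanish at $0$. On $[N_{i-1},N_i]$, let $h$ have slope $2$ up to $sN_i/2$, let $g$ have slope $1$ up to $2sN_i/3$, and let each be constant afterwards. With $N=N_i$, we then have, for $0\le k\le N$,
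\[
h(k)=\min(2k,sN)+o(N),\qquad g(k)=\min(k,2sN/3)+o(N).
\]

Clearly \eqref{eq:lip} holds. For $2sN/3\le n\le N$, we obtain \eqref{eq:key} by testing the minimum $M(m,n)$ at $k=m$ if $m\le sN/3$, and at $k=n$ otherwise. It persists through the intervals where $g$ has slope $1$, because $M(m,n+1)\le M(m,n)+1$. So $(h,g)$ is admissible, while $\liminf h(n)/n=s$ and $\liminf g(n)/n=2s/3$. Better bounds need further input, such as the information about the pin that is used in \cite{Stull22,FS23,IY}.

\begin{thebibliography}{99}

\bibitem{Bourgain03}
J.~Bourgain, \emph{On the Erd\H{o}s--Volkmann and Katz--Tao ring conjectures}, Geom. Funct. Anal. \textbf{13} (2003), 334--365.

\bibitem{BIY}
W.~Burstein, A.~Iosevich and A.~Yavicoli, \emph{Falconer's conjecture through descent and chaining}, arXiv:2611.14867.

\bibitem{CCLLMS}
P.~Cholak, M.~Cs\"ornyei, N.~Lutz, P.~Lutz, E.~Mayordomo and D.~M.~Stull, \emph{Algorithmic information bounds for distances and orthogonal projections}, arXiv:2509.05211.

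\bibitem{Falconer85}
K.~J.~Falconer, \emph{On the Hausdorff dimensions of distance sets}, Mathematika \textbf{32} (1985), 206--212.

\bibitem{Falconer97}
K.~J.~Falconer, \emph{Techniques in fractal geometry}, Wiley, 1997.

\bibitem{FS23}
J.~B.~Fiedler and D.~M.~Stull, \emph{Dimension of pinned distance sets for semi-regular sets}, arXiv:2309.11701.

\bibitem{FS24}
J.~B.~Fiedler and D.~M.~Stull, \emph{Pinned distances of planar sets with low dimension}, arXiv:2408.00889.

\bibitem{GLW}
S.~Gan, B.~Liu and S.~Wu, \emph{Lebesgue measure of distance sets and $L^2$ ball inflation}, arXiv:2610.05015.

\bibitem{GIOW}
L.~Guth, A.~Iosevich, Y.~Ou and H.~Wang, \emph{On Falconer's distance set problem in the plane}, Invent. Math. \textbf{219} (2020), 779--830.

\bibitem{HochmanShmerkin12}
M.~Hochman and P.~Shmerkin, \emph{Local entropy averages and projections of fractal measures}, Ann. of Math. (2) \textbf{175} (2012), 1001--1059.

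\bibitem{IY}
A.~Iosevich and A.~Yavicoli, \emph{Improved dimension bounds for Falconer's distance problem in the plane}, arXiv:2610.05500.

\bibitem{KS}
T.~Keleti and P.~Shmerkin, \emph{New bounds on the dimensions of planar distance sets}, Geom. Funct. Anal. \textbf{29} (2019), 1886--1948; arXiv:1801.08745.

\bibitem{Liu20}
B.~Liu, \emph{Hausdorff dimension of pinned distance sets and the $L^2$-method}, Proc. Amer. Math. Soc. \textbf{148} (2020), 333--341.

\bibitem{LutzStull}
N.~Lutz and D.~M.~Stull, \emph{Projection theorems using effective dimension}, 43rd International Symposium on Mathematical Foundations of Computer Science, 2018.

\bibitem{Mattila15}
P.~Mattila, \emph{Fourier analysis and Hausdorff dimension}, Cambridge University Press, 2015.

\bibitem{MattilaOrponen16}
P.~Mattila and T.~Orponen, \emph{Hausdorff dimension, intersections of projections and exceptional plane sections}, Proc. Amer. Math. Soc. \textbf{144} (2016), 3419--3430.

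\bibitem{OpenAI}
OpenAI, \emph{The Falconer distance conjecture in all dimensions}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Orponen17}
T.~Orponen, \emph{On the distance sets of Ahlfors--David regular sets}, Adv. Math. \textbf{307} (2017), 1029--1045.

\bibitem{Orponen19}
T.~Orponen, \emph{On the dimension and smoothness of radial projections}, Anal. PDE \textbf{12} (2019), 1273--1294.

\bibitem{PeresSchlag00}
Y.~Peres and W.~Schlag, \emph{Smoothness of projections, Bernoulli convolutions, and the dimension of exceptions}, Duke Math. J. \textbf{102} (2000), 193--251.

\bibitem{Shmerkin19}
P.~Shmerkin, \emph{On the Hausdorff dimension of pinned distance sets}, Israel J. Math. \textbf{230} (2019), 949--972.

\bibitem{Shmerkin21}
P.~Shmerkin, \emph{Improved bounds for the dimensions of planar distance sets}, J. Fractal Geom. \textbf{8} (2021), 27--51.

\bibitem{Stull22}
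D.~M.~Stull, \emph{Pinned distance sets using effective dimension}, arXiv:2207.12501.

\bibitem{Wolff99}
T.~Wolff, \emph{Decay of circular means of Fourier transforms of measures}, Internat. Math. Res. Notices (1999), no.~10, 547--567.

\end{thebibliography}

\end{document}
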